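\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\GG{\mathcal{G}}
\def\SH{\mathrm{SH}}
\def\SMap{\mathrm{SMap}}
\def\od{\overline{d}}
\def\ud{\underline{d}}
\def\eps{\varepsilon}

\title{Minimal homotopy models of infinite metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov proved that a finite quasimetric space has a unique $r$-minimal model, which classifies it up to $r$-homotopy equivalence. We prove this for all compact quasimetric spaces. For closed discrete subsets of the line both existence and uniqueness fail, and no Borel choice of models can classify them.

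The theorem is restored if homotopies are tested on finite subsets, which changes nothing for compact spaces. We show that an arbitrary quasimetric space has at most one minimal model in this weak sense, and we characterize the spaces that have one. They include all spaces of bounded geometry, in particular all digraphs of bounded degree, but not all locally finite graphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Discrete homotopy theory studies graphs and metric spaces through short (that is, $1$-Lipschitz) maps, which are allowed to move in jumps. For digraphs and jumps of length one this is the theory of Grigor'yan, Lin, Muranov and Yau \cite{GLMY}. Asao allowed jumps of length $r$ and showed that the page $E^{r+1}$ of the magnitude-path spectral sequence is invariant under the resulting $r$-homotopies \cite{Asao1,Asao2}. More recently, Livernet, Roff and Whitehouse built Brown categories on these notions \cite{LRW}, and Asao related them to the coarse homology of infinite graphs \cite{Asao3}.

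A quasimetric space is called $r$-minimal if it has no $r$-deformation retract other than itself. An $r$-minimal model of $X$ is an $r$-minimal space that is $r$-homotopy equivalent to $X.$ Ivanov \cite[Th.~2.5]{Iva} proved that a \emph{finite} quasimetric space $r$-deformation retracts onto such a model, that the model is unique up to isometry, and that it is a complete invariant of the $r$-homotopy type. We know of no earlier version of this theorem for infinite spaces.

Theorems of this shape go back to Stong's cores of finite topological spaces \cite{Stong}, and they are fragile when finiteness is dropped. Kukie{\l}a extended Stong's theorem to some classes of infinite posets \cite{Kuk}. Barmak and Galotto study weak cores of Alexandroff spaces, which turn out not to be unique \cite{BG}. For graph homomorphisms, the equivalent definitions of a finite core become inequivalent for infinite graphs \cite{Bau}. On the positive side, Bodirsky proved that a countably categorical structure has a unique model-complete core \cite{Bod}.

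In this paper we determine what becomes of Ivanov's theorem for infinite spaces. Two ideas are borrowed from model theory. The first is to compare infinite objects through the finite objects that map to them, and to look for a model whose endomorphisms are locally automorphisms, as in \cite{Bod}. The second is the step-by-step construction of existentially closed structures \cite{Hod,BYP}. The additional difficulty here is that homotopies have unbounded length, so they are not preserved by limits and can carry points to infinity.

\subsection{Compact spaces}

For compact spaces the theorem holds with the original definitions.

\begin{theorem*}[Theorem \ref{th:compact}]
Let $r>0.$ Suppose that $X$ is a compact quasimetric space or, more generally, that $1_X$ is $r$-homotopic to a map with relatively compact image.
\begin{enumerate}
\item $X$ has a compact $r$-minimal $r$-deformation retract $M_r(X).$
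\item Up to isometry, $X$ has no other $r$-minimal model, compact or not.
\item The isometry class of $M_r(X)$ is a complete invariant of the $r$-homotopy type of such a space.
\end{enumerate}
\end{theorem*}

The hypothesis is also necessary for the existence of a compact model. For compact $X$ the models can be nested for all $r>0$ at once, and the homotopy jumping points form a finite set or a sequence tending to zero (Theorem \ref{th:nested}).

\subsection{Non-compact spaces}

One would like to remove the hypothesis altogether. This is impossible, even if the notion of a model is changed.

\begin{theorem*}[Proposition \ref{prop:NZ}, Theorem \ref{th:borel}]
The space $\NN$ has no $1$-minimal model, and $\ZZ$ has continuum many pairwise non-isometric ones. No Borel assignment of Polish metric spaces to closed discrete subsets of $\RR$ turns $1$-homotopy equivalence into isometry.
\end{theorem*}

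\subsection{Weak $r$-minimal models}

So it is the equivalence relation that has to change. We map finite test objects $P$ to $X$ and form the sets $[P,X]$ of homotopy classes, using steps slightly longer than $r.$ Two spaces are \emph{weakly $r$-equivalent} if the functors $[-,X]$ and $[-,Y]$ are isomorphic. For compact spaces and $r>0$ this is the same as $r$-homotopy equivalence. For digraphs and integer $r$ it still preserves $E^{r+1}$ (Corollary \ref{cor:mpss}).

A space $M$ is \emph{weakly $r$-minimal} if it is proper and each short map $M\to M$ that acts trivially on $[-,M]$ is an isometry of $M$ onto itself. A \emph{weak $r$-minimal model} of $X$ is a weakly $r$-minimal space weakly $r$-equivalent to $X.$

Deforming larger and larger finite subsets of $X,$ we may try to bring two given points together. What remains of their distance is called the essential distance. Roughly speaking, $X$ is \emph{$r$-tame} if the balls met along the deformations of one finite subset are uniformly totally bounded for the essential distance (see Subsection \ref{sub:tame}). Our main result has no hypothesis on $X.$

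\begin{theorem*}[Theorem \ref{th:main}, Proposition \ref{prop:properties}]
Let $r\geq 0$ and let $X$ be any quasimetric space.
\begin{enumerate}
\item $X$ has a weak $r$-minimal model $W_r(X)$ if and only if $X$ is $r$-tame. Every space of bounded geometry is $r$-tame.
\item The model is unique up to isometry, and there is a short map $X\to W_r(X)$ which is a weak $r$-equivalence.
\item The isometry class of $W_r(X)$ is a complete invariant of the weak $r$-homotopy type of an $r$-tame space.
\item The model of a metric space is a metric space, and the model of a digraph is a digraph. If $X$ is connected, proper and has a cocompact isometry group, then the model is a retract of $X.$
\end{enumerate}
\end{theorem*}

The theorem applies to all subsets of $\RR^n,$ all digraphs of bounded degree and all complete Riemannian manifolds with Ricci curvature bounded below. For finite spaces it gives back Ivanov's theorem, and we deduce the compact case from it. In general the model need not embed in $X$ (Example \ref{ex:rays}). There is a locally finite graph that is not $1$-tame (Example \ref{ex:wild}), so bounded geometry cannot be weakened to properness. We make no claim about the classification of spaces that are not tame.

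\tableofcontents

\section{Weak $r$-homotopy types}

\subsection{Quasimetric spaces}

By a \emph{quasimetric space}, or simply a \emph{space}, we mean a non-empty set $X$ with a function $d:X\times X\to[0,\infty]$ that vanishes on the diagonal, satisfies the triangle inequality, and is separated in the sense that $d(x,y)=d(y,x)=0$ implies $x=y.$ In \cite{Iva} the single equality $d(x,y)=0$ must imply $x=y.$ We use the wider class because it is closed under the limits taken below. A digraph is regarded as a space with the shortest path distance.

We need two symmetric distances:
\[
\od(x,y)=\max\{d(x,y),d(y,x)\},\qquad
\ud(x,y)=\inf\sum_{i}\min\{d(x_i,x_{i+1}),d(x_{i+1},x_i)\},
\]
where the infimum is over finite sequences $x=x_0,\dots,x_n=y.$ For a metric space both equal $d.$ Limits, density, completeness and compactness always refer to $\od.$ We have
\begin{equation}\label{eq:cont}
d(x,y)\leq d(x',y')+\od(x,x')+\od(y,y'),
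\end{equation}
so $d$ is continuous and extends to the completion.

\emph{Balls} are the sets $B(x,R)=\{y\mid \ud(x,y)<R\}$ with $R<\infty.$ The \emph{components} of $X$ are the classes of the relation $\ud(x,y)<\infty,$ and $X$ is \emph{connected} if it has one component. A space is \emph{proper} if its balls are relatively compact. It has \emph{bounded geometry} if for all $R,\delta>0$ there is $N$ such that no ball of radius $R$ contains more than $N$ points at pairwise $\od$-distances greater than $\delta.$

A map is \emph{short} if it does not increase $d,$ and an \emph{isometry} is a bijection preserving $d.$ The set $\SMap(X,Y)$ of short maps carries the distance $d(\varphi,\psi)=\sup_x d(\varphi(x),\psi(x)).$ The relation $\sim_r$ of \emph{$r$-homotopy} is the equivalence relation on this set generated by $d(\varphi,\psi)\leq r.$ It is compatible with composition, and so it defines $r$-homotopy equivalence of spaces. An \emph{$r$-deformation retract} of $X$ is the image of an idempotent short map $\pi\sim_r 1_X.$

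\subsection{Configurations}

Fix $r\geq 0.$ A \emph{pattern} is a non-empty finite set $P$ with a function $D:P\times P\to(0,\infty]$ and a real number $s>r.$ A \emph{configuration of type $P$} in $X$ is a map $a:P\to X$ such that
\[
d(a(p),a(q))<D(p,q)\quad\text{whenever } D(p,q)<\infty.
\]
Two configurations $a,b$ of type $P$ are \emph{adjacent} if $d(a,b)<s$ or $d(b,a)<s,$ where $d(a,b)=\max_p d(a(p),b(p)).$ A \emph{homotopy} is a finite sequence of configurations of type $P$ in which neighbours are adjacent. We denote by $[P,X]$ the set of homotopy classes, and we regard a class $[a]$ as a set of configurations.

A configuration or a homotopy has \emph{margin} $\sigma\geq 0$ if $(P,D-\sigma,s-\sigma)$ is a pattern and it is also of this type. Only finitely many strict inequalities are involved, so there is always a positive margin.

A \emph{morphism} of patterns $u:(P,D,s)\to(P',D',s')$ is a map such that $D'(u(p),u(q))\leq D(p,q)$ for all $p,q,$ where we also require $s'\leq s.$ Precomposition with morphisms makes $[-,X]$ a contravariant functor from patterns to sets.

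\begin{lemma}\label{lem:dense}
If $(Y_i)$ is a directed family of subspaces of $Y$ with dense union, then $[P,Y]=\varinjlim\,[P,Y_i]$ for each pattern $P.$
\end{lemma}
\begin{proof}
By \eqref{eq:cont}, a map close enough to a configuration is an adjacent configuration. So each class has a representative in the union. In the same way the inner terms of a homotopy can be moved into the union. Finitely many points of the union lie in a single $Y_i.$
\end{proof}

\subsection{Weak maps}

A \emph{weak map} $\theta:X\dashrightarrow Y$ is a natural transformation $[-,X]\to[-,Y].$ If an invertible one exists, $X$ and $Y$ are \emph{weakly $r$-equivalent}. A short map $f$ induces a weak map $f_*,$ and $r$-homotopic maps induce the same one. We call $f$ a \emph{weak $r$-equivalence} if $f_*$ is invertible. A short map $\varphi:X\to X$ is \emph{weakly trivial} if $\varphi_*=1.$

Let $\Lambda(X)$ be the set of pairs $\lambda=(K,\eps),$ where $K\subseteq X$ is finite and non-empty and $\eps>0.$ It is directed by enlarging $K$ and decreasing $\eps.$ We identify $\lambda$ with the pattern $(K,d+\eps,r+\eps).$ The inclusion $\iota_\lambda:K\to X$ is a configuration of this type.

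An \emph{approximation} of $\theta:X\dashrightarrow Y$ is a choice of $a_\lambda\in\theta[\iota_\lambda]$ for all large $\lambda.$ Any configuration $c:P\to X$ is a morphism of patterns $P\to\lambda$ for large $\lambda.$ Hence, by naturality,
\begin{equation}\label{eq:approx}
\theta[c]=[a_\lambda c]\quad\text{for all large }\lambda.
\end{equation}
Also, for any configurations $a_\lambda$ of types $\lambda$ and any $x,y\in X,$
\begin{equation}\label{eq:limsup}
\limsup_\lambda d(a_\lambda x,a_\lambda y)\leq d(x,y),\qquad
\limsup_\lambda \ud(a_\lambda x,a_\lambda y)\leq \ud(x,y).
\end{equation}

\begin{lemma}\label{lem:components}
An invertible weak map amounts to a bijection between the sets of components together with invertible weak maps between corresponding components.
\end{lemma}
\begin{proof}
A homotopy keeps each point in its component, and it can be carried out in one component at a time. Therefore
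\begin{equation}\label{eq:components}
[P,X]=\coprod_\kappa\ \prod_{Z\in\kappa(P)}[\kappa^{-1}(Z),Z],
\end{equation}
where $\kappa$ runs over the maps from $P$ to the set of components such that $\kappa(p)=\kappa(q)$ whenever $D(p,q)<\infty.$ So the data in the statement define an invertible weak map.

Conversely, let $(a_\lambda)$ approximate a weak map $\theta.$ By \eqref{eq:approx} the component of $a_\lambda(x)$ is eventually constant, and by \eqref{eq:limsup} it depends only on the component of $x.$ Thus $\theta$ restricts to weak maps between components, compatibly with composition. These restrictions determine $\theta$ by \eqref{eq:components} and naturality.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $a_\lambda$ be a configuration of type $\lambda$ in $Y$ for all large $\lambda\in\Lambda(X).$ Assume one of the following.
\begin{enumerate}
\item All $a_\lambda$ take values in one compact set.
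\item $X$ is connected, $Y$ is proper, and for some $x_0$ all points $a_\lambda(x_0)$ lie in one ball.
\end{enumerate}
Then a subnet converges pointwise to a short map $f:X\to Y.$ If $(a_\lambda)$ approximates $\theta,$ then $f_*=\theta.$
\end{lemma}
\begin{proof}
For each $x$ the net $a_\lambda(x)$ eventually lies in a compact set; in the second case this follows from \eqref{eq:limsup}. So a universal subnet converges pointwise, and the limit $f$ is short by \eqref{eq:limsup}. For a configuration $c$ in $X,$ the configurations $fc$ and $a_\lambda c$ are eventually adjacent along the subnet. Now apply \eqref{eq:approx}.
\end{proof}

\subsection{Essential distance and tame spaces}\label{sub:tame}

For $\alpha\in[P,X]$ and $p,q\in P$ we put $d_\alpha(p,q)=\inf_{a\in\alpha}d(a(p),a(q)).$ The \emph{essential distance} on $X$ is
\[
e(x,y)=\sup\{d_{[c]}(p,q)\mid c \text{ is a configuration},\ c(p)=x,\ c(q)=y\}.
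\]
We do not claim that it satisfies the triangle inequality.

\begin{lemma}\label{lem:essential}
The essential distance has the following properties.
\begin{enumerate}
\item $e(x,y)=\lim_\lambda d_{[\iota_\lambda]}(x,y),$ and $e(x,y)\leq d(\varphi x,\varphi y)\leq d(x,y)$ for each weakly trivial $\varphi.$
\item $e(x,y)\leq e(x',y')+\od(x,x')+\od(y,y').$
\item If $\theta:X\dashrightarrow Y$ is invertible and $(a_\lambda)$ approximates it, then $d_{\theta\alpha}=d_\alpha$ for all $\alpha,$ and $e_X(x,y)\leq\liminf_\lambda e_Y(a_\lambda x,a_\lambda y).$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If a configuration $c$ is a morphism $P\to\lambda$ and $a\in[\iota_\lambda],$ then $ac\in[c].$ Hence $d_{[c]}(p,q)\leq d_{[\iota_\lambda]}(c(p),c(q))$ for large $\lambda,$ which gives the formula. The inequality holds because $\varphi\iota_\lambda\in[\iota_\lambda].$

(2) If $\lambda=(K,\eps)$ contains the four points and $a\in[\iota_\lambda],$ then $d(ax,ay)\leq d(ax',ay')+\od(x,x')+\od(y,y')+2\eps.$ Take the infimum over $a$ and use (1).

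(3) By \eqref{eq:approx} and \eqref{eq:limsup} we have $d_{\theta\alpha}\leq d_\alpha,$ and $\theta^{-1}$ gives the opposite inequality. If $c(p)=x$ and $c(q)=y,$ then for large $\lambda$ we get $e_Y(a_\lambda x,a_\lambda y)\geq d_{\theta[c]}(p,q)=d_{[c]}(p,q).$
\end{proof}

A subset of $X$ is \emph{essentially $\delta$-separated} if $\max\{e(x,y),e(y,x)\}>\delta$ for any two distinct points $x,y$ of it. A \emph{track} is a set of the form $\{a(p)\mid a\in\alpha\},$ where $\alpha\in[P,X]$ and $p\in P.$ We say that $X$ is \emph{$r$-tame} if each component contains a track $T$ with the following property:
\begin{quote}
for all $R,\delta>0$ there is $N$ such that, for each $y\in T,$ the essentially $\delta$-separated subsets of $B(y,R)$ have at most $N$ points.
\end{quote}
Since $e\leq d,$ a space of bounded geometry is $r$-tame for every $r.$ By \eqref{eq:components}, a space is $r$-tame if and only if all its components are.

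\begin{lemma}\label{lem:tame}
A space weakly $r$-equivalent to an $r$-tame space is $r$-tame.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:components} we may assume that both spaces are connected. Let $\theta:X\dashrightarrow Y$ be invertible, with an approximation $(a_\lambda),$ and let the track of $(\beta,p)$ witness that $Y$ is $r$-tame. Take $c\in\theta^{-1}\beta$ and a finite essentially $\delta$-separated set $F\subseteq B(c(p),R).$ For large $\lambda$ we have $a_\lambda c\in\beta$ and $a_\lambda(F)\subseteq B(a_\lambda c(p),R).$ By Lemma \ref{lem:essential}(3), for large $\lambda$ the map $a_\lambda$ is injective on $F$ and $a_\lambda(F)$ is essentially $\delta$-separated. So the track of $(\theta^{-1}\beta,p)$ satisfies the same bounds.
\end{proof}

\section{Weak $r$-minimal models}

\subsection{Weakly $r$-minimal spaces}

Recall that $M$ is \emph{weakly $r$-minimal} if it is proper and all its weakly trivial maps are isometries. These maps then form a group, which we denote by $\GG.$ By Lemma \ref{lem:components}, a space is weakly $r$-minimal if and only if all its components are.

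The next lemma is the key to uniqueness. A long homotopy of a finite subset may travel to infinity, but the group $\GG$ can pull it back after every step.

\begin{lemma}\label{lem:rigid}
Let $M$ be connected and weakly $r$-minimal, let $F\subseteq M$ be finite and non-empty, and let $\delta>0.$ If $\lambda\in\Lambda(M)$ is large enough, then for each $a\in[\iota_\lambda]$ there is $g\in\GG$ such that $\od(ga(x),x)<\delta$ for all $x\in F.$
\end{lemma}
\begin{proof}
Call $a$ \emph{good} if such $g$ exists, and \emph{bad} otherwise. The group $\GG$ acts on the set $[\iota_\lambda]$ and preserves adjacency and goodness. If the claim holds for one $\lambda,$ then by restriction it holds for all larger ones. So suppose that $[\iota_\lambda]$ contains a bad element for each $\lambda=(K,\eps)$ with $K\supseteq F$ and $\eps\leq 1.$

Since $\iota_\lambda$ is good, there is a bad $a_\lambda\in[\iota_\lambda]$ adjacent to a good $b_\lambda.$ Acting on both by an element of $\GG,$ we may assume that $\od(b_\lambda(x),x)<\delta$ on $F.$ Then $a_\lambda(x)\in B(x,\delta+r+1)$ for $x\in F.$ The net $(a_\lambda)$ approximates the identity weak map. By Lemma \ref{lem:limit} a subnet converges pointwise to a weakly trivial map $h,$ and $h\in\GG.$ Along this subnet $h^{-1}a_\lambda(x)\to x.$ So some $a_\lambda$ is good, a contradiction.
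\end{proof}

A space is called \emph{taut} if $e=d.$

\begin{corollary}\label{cor:necessary}
A weakly $r$-minimal space is taut and $r$-tame.
\end{corollary}
\begin{proof}
We may assume that it is connected. Lemma \ref{lem:rigid} for $F=\{x,y\}$ gives $d(x,y)\leq d_{[\iota_\lambda]}(x,y)+2\delta$ for large $\lambda,$ so the space is taut. Now take $\lambda$ for $F=\{x\}$ and $\delta=1.$ If $y$ is in the track of $([\iota_\lambda],x),$ then an isometry carries $B(y,R)$ into the totally bounded set $B(x,R+1).$
\end{proof}

\begin{proposition}\label{prop:realize}
If $M$ is weakly $r$-minimal, then each invertible weak map $\theta:X\dashrightarrow M$ is induced by a short map. If $X$ is also weakly $r$-minimal, this short map is an isometry.
\end{proposition}
\begin{proof}
We may assume that $X$ and $M$ are connected. Fix $m\in M,$ and choose $\mu\in\Lambda(M)$ by Lemma \ref{lem:rigid} for $F=\{m\}$ and $\delta=1.$ Take $b\in\theta^{-1}[\iota_\mu]$ and an approximation $(a_\lambda)$ of $\theta.$ For large $\lambda$ we have $a_\lambda b\in[\iota_\mu],$ so there is $g_\lambda\in\GG$ with $g_\lambda a_\lambda(b(m))\in B(m,1).$ The net $(g_\lambda a_\lambda)$ also approximates $\theta.$ By Lemma \ref{lem:limit}, $\theta=f_*$ for a short map $f.$

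If $X$ is weakly $r$-minimal, then likewise $\theta^{-1}=f'_*.$ The maps $ff'$ and $f'f$ are weakly trivial, hence isometries. Therefore $f$ is an isometry.
\end{proof}

\subsection{Taut spaces}

The following construction does not use tameness.

\begin{proposition}\label{prop:taut}
Every countable space $X$ is weakly $r$-equivalent to a complete taut space.
\end{proposition}
\begin{proof}
\emph{Step 1: construction.} We choose $\lambda_n=(K_n,\eps_n)\in\Lambda(X),$ points $x_n,y_n\in K_n$ and configurations $u_n\in[\iota_{\lambda_n}]$ inductively, so that:
\begin{enumerate}
\item[(a)] $d(u_nx_n,u_ny_n)\leq d_{[\iota_{\lambda_n}]}(x_n,y_n)+\eps_n;$
\item[(b)] $K_{n+1}$ contains all points used by some homotopy of type $\lambda_n$ from $\iota_{\lambda_n}$ to $u_n,$ and $\bigcup_n K_n=X;$
\item[(c)] $u_n$ has margin $2\eps_{n+1};$ in particular, $2\eps_{n+1}<\eps_n.$
\end{enumerate}
By (b) we have $K_n\subseteq K_{n+1},$ and we can view $u_n$ as a map $K_n\to K_{n+1}.$ Let $Y$ be the direct limit of the sets $K_n$ along the maps $u_n,$ and let $j_n:K_n\to Y$ be the canonical maps. We are free to choose the pairs $(x_n,y_n).$ By dovetailing we arrange that the image of each pair from each $K_k$ is chosen at infinitely many later stages. Thus each pair of points of $Y$ equals $(j_nx_n,j_ny_n)$ for infinitely many $n.$

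A point $z\in Y$ is represented by points $z_n\in K_n,$ defined for large $n,$ with $z_{n+1}=u_nz_n.$ Put $d(z,z')=\lim_n d(z_n,z'_n).$ The limit exists in $[0,\infty],$ because $u_n$ increases distances by at most $\eps_n$ and $\sum\eps_n<\infty.$ The map $j_n$ increases distances by at most $2\eps_n.$ The space $Y$ may fail to be separated. This does not affect the definitions of $[P,Y]$ and $e,$ and we repair it in Step 3.

If a configuration $a:P\to K_n$ has margin $\sigma+\eps_n,$ then it is a morphism $(P,D-\sigma,s-\sigma)\to\lambda_n.$ Composing it with the homotopy in (b), we obtain:
\begin{equation}\label{eq:step}
\text{$a$ and $u_na$ are joined in $K_{n+1}$ by a homotopy with margin $\sigma.$}
\end{equation}

\emph{Step 2: $Y$ is weakly $r$-equivalent to $X.$} Let $c:P\to Y$ be a configuration, with margin $2\sigma>0.$ For large $n$ its representative $c_n:P\to K_n$ has margin $2\sigma,$ and $\eps_n\leq\sigma.$ By \eqref{eq:step}, the class $[c_n]\in[P,X]$ is eventually constant. Denote it by $\theta[c].$ Adjacent configurations have eventually adjacent representatives, so this defines a weak map $\theta:Y\dashrightarrow X.$

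If $a:P\to K_n$ has margin $2\eps_n,$ then $u_na$ is homotopic to $a$ and has margin $2\eps_{n+1}.$ Also $j_na$ is a configuration. By induction,
\begin{equation}\label{eq:theta}
\theta[j_na]=[a].
\end{equation}
Every configuration in $X$ satisfies this assumption for large $n,$ so $\theta$ is surjective.

Suppose that $\theta[c]=\theta[c'],$ where both configurations have margin $2\sigma>0.$ Fix $n$ so large that $\eps_n\leq\sigma$ and that $c_m,c'_m$ have margin $2\sigma$ for all $m\geq n.$ Choose a homotopy in $X$ from $c_n$ to $c'_n.$ It has some margin $\tau$ with $0<\tau\leq\sigma.$ Take $m\geq n$ such that this homotopy lies in $K_m$ and $2\eps_m\leq\tau.$ By \eqref{eq:step}, $c_m$ is joined to $c_n,$ and $c'_m$ to $c'_n,$ by homotopies in $K_m$ with margin $\sigma.$ So $c_m$ and $c'_m$ are joined in $K_m$ with margin $\tau.$ The map $j_m$ turns this into a homotopy from $c$ to $c'.$ Hence $\theta$ is injective.

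\emph{Step 3: tautness.} By (c), we can apply \eqref{eq:theta} to $u_n:K_n\to K_{n+1}.$ It shows that $j_n=j_{n+1}u_n$ is a configuration of type $\lambda_n$ with $\theta[j_n]=[\iota_{\lambda_n}].$ Using (a) and Lemma \ref{lem:essential}(3), we get
\begin{align*}
d(j_nx_n,j_ny_n)&\leq d(u_nx_n,u_ny_n)+2\eps_{n+1}\\
&\leq d_{[j_n]}(x_n,y_n)+2\eps_n\leq e_Y(j_nx_n,j_ny_n)+2\eps_n.
\end{align*}
Each pair occurs infinitely often, so $e_Y=d.$

Finally, identify the points of $Y$ at $\od$-distance zero and complete. The identification is a weak $r$-equivalence, because any two lifts of one configuration are adjacent. The completion is one by Lemma \ref{lem:dense}. By Lemma \ref{lem:essential}(3), $e=d$ on the dense image of $Y.$ By Lemma \ref{lem:essential}(2) and \eqref{eq:cont}, $e=d$ everywhere.
\end{proof}

\subsection{Existence of the model}

\begin{proposition}\label{prop:countable}
A countable connected $r$-tame space $X$ has a weak $r$-minimal model.
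\end{proposition}
\begin{proof}
Call a space \emph{admissible} if it is complete, taut and weakly $r$-equivalent to $X.$ Such spaces exist by Proposition \ref{prop:taut}. An admissible space is connected and $r$-tame by Lemmas \ref{lem:components} and \ref{lem:tame}. Since $e=d,$ the balls about some point are totally bounded. Hence an admissible space is proper and separable.

Suppose that no admissible space is weakly $r$-minimal. Then each admissible $Y$ has a weakly trivial map $\varphi$ which is not an isometry. By Lemma \ref{lem:essential}(1), $\varphi$ preserves distances, so it is not surjective. Identifying $Y$ with $\varphi(Y),$ we see that $Y$ is strictly contained in an admissible space, and that the inclusion is a weak $r$-equivalence.

We use this to build a strictly increasing chain of admissible spaces $Y_\xi,$ indexed by the ordinals $\xi\leq\omega_1,$ in which all inclusions are weak $r$-equivalences. At a limit ordinal we take the completion of the union of the earlier spaces. The inclusions into it are weak $r$-equivalences by Lemma \ref{lem:dense}, and it is taut by Lemma \ref{lem:essential}(3) and (2). So it is admissible.

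The union $\bigcup_{\xi<\omega_1}Y_\xi$ is a subspace of the separable space $Y_{\omega_1},$ and so it has a countable dense subset. This subset lies in some $Y_\xi$ with $\xi<\omega_1.$ As $Y_\xi$ is complete, it equals the whole union. This contradicts $Y_\xi\neq Y_{\xi+1}.$
\end{proof}

\begin{lemma}\label{lem:LS}
A connected $r$-tame space $X$ is weakly $r$-equivalent to a countable subspace.
\end{lemma}
\begin{proof}
Call a pattern \emph{rational} if $s$ and all finite values of $D$ are rational. Up to isomorphism there are countably many of these. Any configuration or homotopy of type $(P,D,s)$ is also of some rational type $(P,D',s')$ with $D'\leq D$ and $s'\leq s.$

Fix a configuration $c_0$ whose class has a track witnessing that $X$ is $r$-tame. Call a countable subspace $X'$ \emph{full} if it contains the image of $c_0$ and:
\begin{enumerate}
\item[(a)] the distance $\ud$ of $X'$ is the restriction of the distance $\ud$ of $X;$
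\item[(b)] configurations of a rational type in $X'$ that are homotopic in $X$ are homotopic in $X';$
\item[(c)] for each configuration $c$ of a rational type in $X',$ the function $d_{[c]}$ is the same in $X'$ and in $X.$
\end{enumerate}
Every countable subset lies in a full subspace: add countably many points witnessing (a)--(c) for the points already present, and repeat countably many times.

Let $X'$ be full. By (b), the map $[P,X']\to[P,X]$ is injective for every $P.$ Decreasing $D$ and $s$ can only increase $d_{[c]},$ so the essential distance can be computed with rational patterns. Hence $e_{X'}\leq e_X$ by (c). The tracks of $c_0$ in $X'$ are contained in its tracks in $X.$ So $X'$ is connected and $r$-tame. By Propositions \ref{prop:countable} and \ref{prop:realize}, there is a weak $r$-equivalence $f:X'\to M$ with $M$ proper.

We claim that only finitely many classes in $[P,X]$ have a representative in a given ball. Otherwise choose pairwise non-homotopic $c_1,c_2,\dots$ in this ball, and a full $X'$ containing them and the centre. The configurations $fc_i$ lie in a compact subset of $M^P,$ so two of them are adjacent. Since $f_*$ is injective, two of the $c_i$ are homotopic, a contradiction.

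It follows that each set $[P,X]$ is countable. Take a full $X'$ containing a representative of each class of each rational type. Then $[P,X']\to[P,X]$ is bijective for all $P.$
\end{proof}

\begin{theorem}\label{th:main}
Let $r\geq 0.$
\begin{enumerate}
\item A quasimetric space $X$ has a weak $r$-minimal model if and only if it is $r$-tame. In particular, each space of bounded geometry has one.
\item The model $W_r(X)$ is unique up to isometry, and there is a short weak $r$-equivalence $X\to W_r(X).$
\item Two $r$-tame spaces $X,Y$ are weakly $r$-equivalent if and only if $W_r(X)$ and $W_r(Y)$ are isometric.
\end{enumerate}
\end{theorem}
\begin{proof}
A space with a model is $r$-tame by Corollary \ref{cor:necessary} and Lemma \ref{lem:tame}. Conversely, each component of an $r$-tame space has a model by Lemma \ref{lem:LS}, Lemma \ref{lem:tame} and Proposition \ref{prop:countable}. By Lemma \ref{lem:components} the disjoint union of these models, placed at infinite distances, is a model of $X.$ Statements (2) and (3) follow from Proposition \ref{prop:realize}.
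\end{proof}

\begin{remark}
Let $X$ and $Y$ be finite and let $\eps$ be small. Then the configurations of type $(X,\eps)$ in $Y$ are exactly the short maps, and their homotopies are exactly the $r$-homotopies. So weak maps $X\dashrightarrow Y$ are $r$-homotopy classes of short maps. By \cite[Prop.~2.3]{Iva}, $W_r(X)$ is then Ivanov's model.
\end{remark}

\begin{proposition}\label{prop:properties}
Let $X$ be $r$-tame, and let $f:X\to M$ be a weak $r$-equivalence to its weak $r$-minimal model.
\begin{enumerate}
\item If $X$ is a metric space, or a digraph, then so is $M.$
\item Suppose that $X$ is connected and proper, and that the images of some compact set $C$ under the isometries of $X$ cover $X.$ Then there is a short map $i:M\to X$ with $fi=1_M$ and with $if$ weakly trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $X$ is connected. Let $(b_\lambda)$ approximate $f_*^{-1},$ so that $fb_\lambda\in[\iota_\lambda].$

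(1) For $x,y\in M$ and large $\lambda=(K,\eps)$ we have
\[
d_{[\iota_\lambda]}(x,y)\leq d(b_\lambda x,b_\lambda y)\leq d(x,y)+\eps.
\]
Since $M$ is taut, $d(x,y)=\lim d(b_\lambda x,b_\lambda y).$ So the distance on $M$ is symmetric if the distance on $X$ is, and then it is finite because $M$ is connected.

If $X$ is a digraph, all finite distances in $M$ are integers. Let $d(x,y)=k<\infty.$ For large $\lambda$ there is a path of length $k$ in $X$ from $b_\lambda x$ to $b_\lambda y.$ Lemma \ref{lem:rigid} with $\delta<1$ gives $g\in\GG$ such that $gfb_\lambda$ fixes $x$ and $y.$ Then $gf$ maps this path to a sequence of $k$ steps from $x$ to $y,$ each of length at most $1.$ So $M$ is a digraph.

(2) Fix $m\in M$ and choose isometries $\gamma_\lambda$ of $X$ with $\gamma_\lambda b_\lambda(m)\in C.$ By Lemma \ref{lem:limit} a subnet of $(\gamma_\lambda b_\lambda)$ converges to a short map $b:M\to X.$ By Proposition \ref{prop:realize} the weak map $f_*(\gamma_\lambda)_*f_*^{-1}$ is induced by an isometry $h_\lambda$ of $M.$ Then $h_\lambda^{-1}f\gamma_\lambda b_\lambda\in[\iota_\lambda].$ Lemma \ref{lem:rigid} now shows that $fb$ is a pointwise limit of a net of isometries $k_\mu$ of $M.$

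We have $k_\mu^{-1}(fb(m))\to m,$ and $M$ is proper and connected. So a subnet of $(k_\mu^{-1})$ converges pointwise to a short map, which is inverse to $fb.$ Put $i=b(fb)^{-1}.$ Then $fi=1_M,$ and $i_*f_*=1$ because $f_*$ is invertible.
\end{proof}

\subsection{Examples}

In a graph, for $r=1$ and $\eps=1,$ configurations of type $(K,\eps)$ are short maps and their homotopies are $1$-homotopies. One step of such a homotopy changes a closed walk by closed walks of length at most $4.$

\begin{example}
The weak $1$-minimal model of the square lattice is a point. Indeed, any configuration can be pushed to the origin by truncating the coordinates, one unit at a time.

The hexagonal lattice is its own weak $1$-minimal model. It has no cycles of length at most $4,$ so $1$-homotopies preserve the winding numbers around the faces. The only closed walks of length $6$ that wind around a face run along its boundary. Hence a weakly trivial map preserves each hexagon, and so it is the identity.
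\end{example}

\begin{example}[A model that does not embed]\label{ex:rays}
Let $r=2$ and
\[
X=\{(n,\pm(2+1/n))\mid n\geq 1\}\subseteq\RR^2.
\]
We call $n$ the level of a point. Let $\rho_k$ move the points of level less than $k$ to level $k,$ keeping the sign. These maps are short, $\rho_1=1_X,$ and $d(\rho_k,\rho_{k+1})<2.$ So each configuration is homotopic to one in level $k,$ for every large $k.$

Consider the short map $X\to\{-2,2\}\subseteq\RR$ given by the sign. Each configuration or homotopy in $\{-2,2\}$ has a positive margin, so it lifts to every large level. Hence this map is a weak $2$-equivalence, and $W_2(X)=\{-2,2\}.$ But no two points of $X$ are at distance $4.$
\end{example}

\begin{example}[A locally finite graph without a model]\label{ex:wild}
Let $V_m$ be the union of $m$ pentagons with one common vertex $o,$ so that $V_1\subseteq V_2\subseteq\cdots.$ Consider the graph $G$ that consists of the levels $V_m\times\{m\},$ $m\geq 1,$ and the edges joining $(v,m)$ to $(v,m+1).$ It is connected and locally finite. We claim that it is not $1$-tame.

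The shift $(v,m)\mapsto(v,m+1)$ is $1$-homotopic to the identity. So each track meets arbitrarily high levels. Let $m\geq 2,$ and let $a$ be $1$-homotopic to the inclusion of level $m.$ Project $G$ to $V=\bigcup V_m,$ and then to the $i$-th pentagon by collapsing the others. The resulting winding numbers are invariant under $1$-homotopy. Therefore $a,$ followed by the projection to $V,$ maps each of the $m$ pentagons bijectively onto itself. In particular, it fixes $o.$

So if we pick one vertex other than $o$ in each pentagon of level $m,$ we get $m$ points at pairwise essential distances at least $1.$ They lie in the ball of radius $5$ about any point of this level. Hence no track satisfies the required bound.
\end{example}

\subsection{Spectral homology}

We recall a special case of the definition in \cite[\S4]{Iva}. Fix a commutative ring. The reachability complex of $X$ is spanned by the tuples $(x_0,\dots,x_n)$ of finite length $\sum d(x_i,x_{i+1}),$ modulo those with two equal neighbours. Its differential is the alternating sum of faces. Let $F_{<t}$ be the subcomplex spanned by the tuples of length less than $t.$ Then
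\[
\SH^r_{n,[u,v)}(X)=\mathrm{Im}\bigl(H_n(F_{<v}/F_{<u-r})\longrightarrow H_n(F_{<v+r}/F_{<u})\bigr).
\]

\begin{proposition}
A weak $r$-equivalence induces isomorphisms on $\SH^r_{n,[u,v)}$ for all $n$ and all $u<v.$
\end{proposition}
\begin{proof}
An element is represented by a chain $z\in F_{<v}$ with $\partial z\in F_{<u-r}.$ It vanishes if and only if $z\in\partial F_{<v+r}+F_{<u}.$ These conditions involve finitely many strict inequalities. So, for large $\lambda=(K,\eps),$ each configuration $a$ of type $\lambda$ in a space $Y$ sends $z$ to a representative $az$ of an element of $\SH^r_{n,[u,v)}(Y).$ If $z$ represents zero, then so does $az$ for large $\lambda.$

Let $a,b$ be of type $\lambda$ with $d(a,b)<r+\eps.$ The prism operator
\[
h(x_0,\dots,x_k)=\sum_j(-1)^j(ax_0,\dots,ax_j,bx_j,\dots,bx_k)
\]
satisfies $\partial h+h\partial=b-a$ and increases lengths by at most $r+(k+1)\eps.$ If $\eps$ is small, depending only on $z,$ then $hz\in F_{<v+r}$ and $h\partial z\in F_{<u}.$ Hence the class of $az$ depends only on $[a].$

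Thus a weak map with an approximation $(a_\lambda)$ induces a homomorphism, which sends the class of $z$ to the class of $a_\lambda z$ for large $\lambda.$ By \eqref{eq:approx} this is compatible with composition. For short maps it is the usual homomorphism.
\end{proof}

\begin{corollary}\label{cor:mpss}
Let $r\geq 0$ be an integer. A weak $r$-equivalence of digraphs induces an isomorphism on the page $E^{r+1}$ of the magnitude-path spectral sequence. In particular, $E^{r+1}(G)\cong E^{r+1}(W_r(G))$ for each digraph $G$ of bounded degree.
\end{corollary}
\begin{proof}
All lengths are integers, so $E^{r+1}_{\ell,n-\ell}=\SH^r_{n,[\ell,\ell+1)}$ by the standard description of the pages \cite[\S4.1]{Iva}.
\end{proof}

\section{$r$-minimal models of compact spaces}

In this section $r>0.$ For the spaces considered in \cite{Iva}, $0$-homotopy is equality, so there is nothing to prove for $r=0.$

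\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:compact}
Let $X$ and $Y$ be compact.
\begin{enumerate}
\item The space $\SMap(X,Y)$ is compact and has finitely many $r$-homotopy classes, all of them closed. For some $t>r$ the relations $\sim_r$ and $\sim_t$ on it coincide.
\item If $\varphi,\psi\in\SMap(X,Y)$ and $\varphi_*=\psi_*,$ then $\varphi\sim_r\psi.$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Compactness follows from the Arzel\`a--Ascoli theorem. The classes are open because $r>0,$ so they are closed and finite in number. The pairs of non-homotopic maps form a compact set. The continuous function $d$ exceeds $r$ on this set, so it exceeds some $t>r$ there.

(2) Put $\eta=(t-r)/5,$ and choose a finite set $F\subseteq X$ that is $\eta$-dense for $\od.$ There is $\lambda=(K,\eps),$ with $K\supseteq F$ and $\eps\leq\eta,$ such that each configuration of type $\lambda$ in $Y$ is within $\od$-distance $\eta$ of a short map $X\to Y$ on $F.$ Otherwise the counterexamples would form a net contradicting Lemma \ref{lem:limit}.

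Take a homotopy of type $\lambda$ from $\varphi\iota_\lambda$ to $\psi\iota_\lambda,$ and replace its inner terms by such short maps. Neighbours in the resulting sequence from $\varphi$ to $\psi$ are at distance at most $r+\eps+4\eta\leq t$ in one of the two orders. So $\varphi\sim_t\psi,$ and hence $\varphi\sim_r\psi.$
\end{proof}

\begin{theorem}\label{th:compact}
Let $r>0,$ and suppose that $1_X$ is $r$-homotopic to a map with relatively compact image.
\begin{enumerate}
\item $X$ has a compact $r$-minimal $r$-deformation retract $M_r(X),$ and it is isometric to $W_r(X).$
\item Each space $r$-homotopy equivalent to $X$ has an $r$-deformation retract isometric to $M_r(X).$ In particular, each $r$-minimal model of $X$ is isometric to $M_r(X).$
\item For two such spaces, $r$-homotopy equivalence, weak $r$-equivalence and isometry of the $r$-minimal models are equivalent.
\end{enumerate}
Conversely, a space that is $r$-homotopy equivalent to a compact space satisfies the hypothesis.
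\end{theorem}
\begin{proof}
(1) Let $\varphi\sim_r1_X$ have its image in a compact set $C.$ By Lemma \ref{lem:essential}(1) we have $e(x,y)\leq d(\varphi x,\varphi y).$ So the essentially $\delta$-separated subsets of $X$ have bounded size, and $X$ is $r$-tame. Let $f:X\to M$ be a weak $r$-equivalence to $M=W_r(X).$

If $(b_\lambda)$ approximates $f_*^{-1},$ then so does $(\varphi b_\lambda).$ By Lemma \ref{lem:limit} there is a short map $i:M\to X$ with image in $C$ and $i_*=f_*^{-1}.$ The map $fi$ is weakly trivial, so it is an isometry. Replacing $f$ by $(fi)^{-1}f,$ we may assume that $fi=1_M.$ Then $i$ preserves distances, and $M=f(C)$ is compact.

The idempotent $\pi=if$ is weakly trivial. So $\varphi\pi|_C$ and $\varphi|_C,$ regarded as maps $C\to C,$ induce the same weak map. By Lemma \ref{lem:compact} they are $r$-homotopic. Therefore
\[
\pi\sim_r\varphi\pi\varphi\sim_r\varphi\varphi\sim_r1_X,
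\]
and $i(M)$ is an $r$-deformation retract of $X.$ Any idempotent $r$-homotopic to $1_M$ is weakly trivial, hence surjective. So $M$ is $r$-minimal.

(2) Let $u:Z\to M$ and $v:M\to Z$ be mutually inverse $r$-homotopy equivalences. Then $uv$ is an isometry, and $(uv)^{-1}\sim_r1_M.$ The map $v(uv)^{-1}u$ is an idempotent $r$-homotopic to $1_Z,$ and its image $v(M)$ is isometric to $M.$

(3) An $r$-homotopy equivalence is a weak $r$-equivalence. Weakly $r$-equivalent spaces have isometric models by Theorem \ref{th:main}. Spaces with isometric models are $r$-homotopy equivalent by (1).

For the converse, note that $1_X$ is $r$-homotopic to a map that factors through the compact space.
\end{proof}

\subsection{Homotopy jumping points}

As in \cite{Iva}, we call $r$ a \emph{homotopy jumping point} of $X$ if $M_r(X)$ is not isometric to $M_t(X)$ for any $0<t<r.$

\begin{theorem}\label{th:nested}
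For a compact space $X$ there are numbers $\infty=t_0>t_1>t_2>\cdots$ tending to $0$ and subspaces
\[
N_1\subseteq N_2\subseteq\cdots\subseteq X
\]
such that $N_k$ is a $t_k$-deformation retract of $X$ and of each $N_l$ with $l\geq k,$ and $M_r(X)\cong N_k$ for $t_k\leq r<t_{k-1}.$ In particular, the homotopy jumping points form a finite set or a sequence tending to $0.$
\end{theorem}
\begin{proof}
The relation $\sim_r$ on $\SMap(X,X)$ becomes coarser as $r$ grows. By Lemma \ref{lem:compact}(1), it changes only finitely many times on each ray $[t,\infty)$ with $t>0,$ and it is constant immediately to the right of each point. So we can choose $t_k\to0$ such that it is constant on each interval $[t_k,t_{k-1}).$

Put $A_k=M_{t_k}(X),$ with the inclusion $i$ and the retraction $\rho.$ Let $t_k\leq r<t_{k-1}$ and $\psi\sim_r1_{A_k}.$ Then $i\psi\rho\sim_r1_X,$ so $i\psi\rho\sim_{t_k}1_X,$ and $\psi=\rho(i\psi\rho)i\sim_{t_k}1_{A_k}.$ Hence $A_k$ is $r$-minimal, and $M_r(X)\cong A_k.$

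We look for short maps $i_k:A_k\to X$ and $\rho_k:X\to A_k$ such that, with $\pi_k=i_k\rho_k,$
\[
\rho_ki_k=1,\qquad \pi_k\sim_{t_k}1_X,\qquad \pi_k\pi_l=\pi_l\pi_k=\pi_k\quad(k\leq l).
\]
The conditions with indices at most $n$ can be satisfied: retract $X$ onto a $t_n$-minimal model, retract this onto a $t_{n-1}$-minimal model, and so on. By Lemma \ref{lem:compact}(1), each condition defines a closed subset of the compact product $\prod_k\SMap(A_k,X)\times\SMap(X,A_k).$ So all of them can be satisfied at once.

Put $N_k=\pi_k(X).$ For $l\geq k,$ the restriction of $\pi_k=\pi_l\pi_k$ to $N_l$ is $t_k$-homotopic in $N_l$ to the restriction of $\pi_l,$ which is the identity.
\end{proof}

\begin{example}
Every sequence $t_1>t_2>\cdots$ tending to $0$ occurs as a set of homotopy jumping points. Take $X=\{0,t_1,t_2,\dots\}$ with $d(x,y)=\max\{x,y\}$ for $x\neq y.$ Sending all points $x\leq r$ to $0$ is a short retraction at distance at most $r$ from $1_X.$ Distinct points of its image are more than $r$ apart. Hence $M_r(X)=\{0\}\cup\{t_k\mid t_k>r\}.$
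\end{example}

\section{Closed discrete subsets of the line}

Here we show that Theorem \ref{th:compact} does not extend to spaces of bounded geometry, so that the weak equivalences in Theorem \ref{th:main} are needed. We take $r=1;$ any $r>0$ is obtained by rescaling. We write $\NN=\{0,1,2,\dots\}.$

In a metric space, a map $1$-homotopic to the identity is at a finite distance from it. We also use the following observation. If $u:\NN\to\NN$ is short, then $n-u(n)$ is non-decreasing. So if $n-u(n)$ is bounded above, then $u(n)=n-k$ for some $k\in\ZZ$ and all large $n.$

\subsection{Failure of existence and of uniqueness}

\begin{proposition}\label{prop:NZ}
No quasimetric space is a $1$-minimal model of $\NN.$ The spaces
\[
Z_t=\{\dots,-2,-1,0,t,t+1,t+2,\dots\}\subseteq\RR,\qquad 0<t\leq1,
\]
are pairwise non-isometric $1$-minimal models of $\ZZ.$
\end{proposition}
\begin{proof}
Let $f:Z\to\NN$ and $g:\NN\to Z$ be mutually inverse $1$-homotopy equivalences. There are $k$ and $n_0$ such that $fg(n)=n-k$ for $n\geq n_0.$ Put $\tau(n)=\max\{n+k,n_0+1\}.$ The maps sending $n$ to the median of $n-j,$ $\tau(n),$ $n+j,$ for $j=0,1,2,\dots,$ show that $\tau\sim_11_\NN.$ Since $\tau fg(n)=n$ for $n>n_0,$ the map $g\tau f$ is idempotent. It is $1$-homotopic to $1_Z.$ Its image misses $g(n_0),$ because $g$ is injective on $[n_0,\infty).$ So $Z$ is not $1$-minimal.

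Enumerate the points $z_n$ of $Z_t$ in increasing order, with $z_0=0.$ The map $n\mapsto z_n$ is short. So is the map $Z_t\to\ZZ$ sending $z_n$ to $n$ for $n\leq0$ and to $n-1$ for $n\geq1.$ Both compositions are within distance $1$ of the identity. Hence $Z_t$ is $1$-homotopy equivalent to $\ZZ.$

Two distinct points of $Z_t$ are at distance at most $1$ exactly when they are consecutive. So the image of a short map $Z_t\to Z_t$ skips no point. If the map is at a finite distance from the identity, its image is unbounded in both directions, and it is surjective. Thus $Z_t$ is $1$-minimal. The least positive distance in $Z_t$ is $t,$ so these spaces are pairwise non-isometric.
\end{proof}

\subsection{Failure of classification}

Let $\mathcal S\subseteq\NN^\NN$ be the Polish space of strictly increasing sequences $p=(p_1,p_2,\dots).$ Put $\nu_p(n)=|\{j\mid p_j\leq n\}|,$ and define $X_p=\{x_0<x_1<\cdots\}\subseteq\RR$ by
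\[
x_0=0,\qquad x_{n+1}-x_n=1-\frac{1}{3+\nu_p(n)}.
\]
The gaps are non-decreasing and lie in $[2/3,1).$

\begin{lemma}\label{lem:Xp}
The spaces $X_p$ and $X_q$ are $1$-homotopy equivalent if and only if $\sup_j|p_j-q_j|<\infty.$
\end{lemma}
\begin{proof}
Denote the points of $X_q$ by $y_n.$ If $|p_j-q_j|\leq k$ for all $j,$ then $\nu_q(n-k)\leq\nu_p(n).$ So the map $x_n\mapsto y_{\max\{n-k,0\}}$ is short, and so is the similar map $X_q\to X_p.$ Their compositions are powers of the shifts $n\mapsto\max\{n-1,0\}.$ These shifts are short and within distance $1$ of the identity.

Conversely, let $f:X_p\to X_q$ and $g:X_q\to X_p$ be mutually inverse $1$-homotopy equivalences. One gap is shorter than $1$ and two gaps are longer than $1.$ So $f$ and $g$ act on the indices by short maps of $\NN,$ which we denote by the same letters. For some constant $C$ we have $n-C\leq gf(n)\leq f(n)+g(0).$ Hence $f(n)=n-k$ for some $k$ and all large $n.$ Since $f$ does not increase gaps, $\nu_q(n-k)\leq\nu_p(n)$ for large $n.$ Taking $n=q_j+k,$ we get $p_j\leq q_j+k$ for large $j.$ The other bound follows by symmetry.
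\end{proof}

We use the usual Borel structure on Polish metric spaces: they are coded as closed subsets of the Urysohn space, with the Effros Borel structure. Let $E_1$ be the relation of eventual equality on sequences $(\xi_0,\xi_1,\dots)$ of elements of $\{0,1\}^\NN.$ We need two known theorems.
\begin{itemize}
\item Isometry of Polish metric spaces is Borel reducible to the orbit equivalence relation of a Borel action of a Polish group (Gao and Kechris \cite{GK}).
\item $E_1$ is not Borel reducible to any such orbit equivalence relation (Kechris and Louveau \cite{KL}).
\end{itemize}
Using bounded difference of sequences to obstruct a classification is a known method; see Rosendal \cite{Ros}.

\begin{theorem}\label{th:borel}
There is no Borel map $p\mapsto M(p)$ from $\mathcal S$ to Polish metric spaces such that $X_p$ and $X_q$ are $1$-homotopy equivalent if and only if $M(p)$ and $M(q)$ are isometric.
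\end{theorem}
\begin{proof}
Choose a bijection $j\mapsto(m_j,i_j)$ from the positive integers to $\NN^2$ with $m_j\leq j.$ To $\xi=(\xi_0,\xi_1,\dots)$ assign the sequence $p(\xi)_j=j^2+m_j\,\xi_{m_j}(i_j).$ This is a continuous map to $\mathcal S,$ and for $\xi\neq\xi'$ we have
\[
\sup_j|p(\xi)_j-p(\xi')_j|=\sup\{m\mid\xi_m\neq\xi'_m\}.
\]
By Lemma \ref{lem:Xp}, the map $\xi\mapsto M(p(\xi))$ would be a Borel reduction of $E_1$ to isometry of Polish metric spaces. This contradicts the two theorems above.
\end{proof}

\begin{remark}
Iterating the shift moves any configuration in $X_p$ to the point $x_0.$ So all the spaces $X_p$ have the same weak $1$-minimal model, a single point.
\end{remark}

\end{document}
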